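\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,esint,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{t:main}}
\newtheorem*{introB}{Theorem \ref{t:tangents}}
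\newtheorem*{introC}{Theorems \ref{t:endpoint}, \ref{t:hidden} and \ref{t:geodesic}}

\begin{document}
\title{Optimal Poincar\'e inequalities in differentiability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bate and Li characterized the metric measure spaces on which Lipschitz maps into Banach spaces with the Radon-Nikodym property are differentiable, by means of an asymptotic Poincar\'e inequality with an unspecified modulus. We show that the best modulus obeys a power law at almost every point. For each $1<p<\infty$, the power decides whether the space is covered by subsets of $p$-PI spaces. We also show that real valued differentiability improves to RNP differentiability exactly when Lipschitz functions with vanishing gradient on the tangents are constant.

Three examples show that these results are sharp. One of them is a geodesic Lipschitz differentiability space that is purely PI unrectifiable.
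\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Cheeger \cite{Ch} extended Rademacher's theorem to \emph{PI spaces}, the doubling metric measure spaces that support a $p$-Poincar\'e inequality for some $p<\infty$. A space satisfying the conclusion of his theorem is called a \emph{Lipschitz differentiability space} (LDS). Cheeger and Kleiner \cite{CK} later proved that PI spaces also differentiate Lipschitz maps into every Banach space with the Radon-Nikodym property. A space with this stronger property is called an \emph{RNP-LDS}.

The first converse is due to Bate and Li \cite{BL}: a space is an RNP-LDS if and only if its porous sets are null and it satisfies an asymptotic nonhomogeneous Poincar\'e inequality. This inequality bounds the mean oscillation of a 1-Lipschitz function on a small ball by some modulus of continuity applied to the mean of its gradient. The best modulus available at a point $x$ is
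\begin{equation}\label{e:zeta}
\zeta(x,t)=\inf_{\lambda\in\N}\ \limsup_{r\to0}\ \sup_u\ \frac1r\fint_{B(x,r)}|u-u_{B(x,r)}|\,d\mu,
\end{equation}
where $u$ ranges over the 1-Lipschitz functions with $\fint_{B(x,\lambda r)}\Lip u\,d\mu\le t$. Their theorem gives $\zeta(x,t)\to0$ as $t\to0$ at almost every point of an RNP-LDS. Eriksson-Bique \cite{EB} then showed that an RNP-LDS is \emph{PI rectifiable}: up to a null set, it is a countable union of subsets of PI spaces.

Neither result identifies the modulus, or the best Poincar\'e exponent of the covering spaces. No single exponent works in general, since Schioppa \cite{Sch1} constructed PI spaces whose tangents have any prescribed critical exponent greater than one. Call a space \emph{$p$-PI rectifiable} if the covering spaces can be chosen to support a $p$-Poincar\'e inequality. Our main result characterizes this property for each $p>1$, with no loss in the exponent.

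\begin{introA}
Let $1<p<\infty$ and let $(X,d,\mu)$ be a metric measure space whose porous sets are null. The following are equivalent.
\begin{enumerate}[(a)]
\item $X$ is $p$-PI rectifiable.
\item For almost every $x$ there are $P,\lambda\ge1$ such that, uniformly over 1-Lipschitz $u$,
\[
\fint_{B(x,r)}|u-u_{B(x,r)}|\,d\mu\le Pr\Big(\fint_{B(x,\lambda r)}(\Lip u)^p\,d\mu\Big)^{1/p}+o(r).
\]
\item For almost every $x$, $\liminf_{t\to0}t^{-1/p}\zeta(x,t)=0$.
\item For almost every $x$ there is $q\in[1,p)$ with $\zeta(x,t)=O(t^{1/q})$.
\end{enumerate}
\end{introA}

It follows that $t+\zeta(x,t)=t^{1/p_X(x)+o(1)}$ almost everywhere, for some $p_X(x)\in[1,\infty]$. The space is an RNP-LDS exactly when $p_X<\infty$ almost everywhere, and it is $p$-PI rectifiable exactly when $p_X<p$ almost everywhere (Corollary \ref{c:power}).

Our second result concerns tangents. Bate and Li proved that the tangents of an RNP-LDS are quasiconvex at almost every point, and by \cite{EB} they are PI spaces. We prove a converse. It reduces the uniform inequality of \cite{BL} to real valued differentiability and a qualitative condition on each tangent. Say that a space has the \emph{constancy property} if every Lipschitz function with $\Lip u=0$ almost everywhere is constant.

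\begin{introB}
An LDS is an RNP-LDS if and only if, at almost every point, all of its tangents have the constancy property.
\end{introB}

There are three natural ways in which one might try to strengthen these theorems. The first is to include $p=1$. The second is to read the exponent from the tangents. The third is to replace constancy by connectedness or quasiconvexity, since Schioppa's example \cite{Sch3} of an LDS that is not PI rectifiable is detected by its disconnected tangents. All three fail.

\begin{introC}
For each of the following there is a compact, geodesic, doubling metric measure space with the stated properties.
\begin{enumerate}[(i)]
\item It is $p$-PI for all $p>1$ and satisfies (b) with $p=1$, but no subset of positive measure is $1$-PI rectifiable.
\item For a given $1<p_0<\infty$, it is $p$-PI for all $p>p_0$ and all of its tangents are $1$-PI, but no subset of positive measure is $p_0$-PI rectifiable.
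\item It is an LDS, but no subset of positive measure is PI rectifiable.
\end{enumerate}
\end{introC}

The proofs draw on several earlier ideas. Thickening a compact set by a graph that fills its holes is due to Eriksson-Bique \cite{EB}. We transfer functions to the thickened space instead of curve fragments, and this preserves the exponent. To remove the resulting error term we adapt the averaged truncations of Keith and Zhong \cite{KZ} and the iteration in \cite{EB2,EBG}. Apart from \cite{EB}, the closest earlier result is that of Eriksson-Bique and Gong \cite{EBG}, who obtain a local $p$-Poincar\'e inequality on closed sets that are well approximated in measure by $q$-PI supersets with $q<p$. A loss at $p=1$ also occurs for the carpets of \cite{MTW}, although these, being planar sets of positive area, are $1$-PI rectifiable. The summation of functions at separated scales in Lemma \ref{l:sharp} follows the pattern of \cite{Ba,Sch2}. Our examples are inverse limits of graphs in the spirit of \cite{La,CK2}. In the third we use the mechanism of Schioppa \cite{Sch3} and Bate and Wald \cite{BW}, by which a Lipschitz function must spend energy in order to vary across a shortcut. The additional difficulty is to make the shortcuts into curves while keeping the measure doubling.

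The paper is organized as follows. Section \ref{s:prelim} fixes notation and lists the results that we quote. Section \ref{s:error} removes small errors from Poincar\'e inequalities, and Section \ref{s:main} combines this with a thickening to prove the main theorem. Section \ref{s:tangents} treats tangents. Section \ref{s:graphs} builds a space from a sequence of graphs, and the last two sections choose the graphs for the examples.

\section{Preliminaries}\label{s:prelim}

As in \cite{BL}, a metric measure space is complete and separable and carries a finite Borel measure. We allow PI spaces and tangents to have infinite mass. Balls are open and functions are real valued. We write
\[
\Lip u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)},\quad
u^\#(x)=\sup_{y\ne x}\frac{|u(y)-u(x)|}{d(x,y)},\quad
\mo(u,B)=\fint_B|u-u_B|,
\]
with $\Lip u=0$ at isolated points, and $\osc u=\sup u-\inf u$. Lipschitz functions are extended from subsets by McShane's theorem. The notation $a\approx b$ means $C^{-1}a\le b\le Ca$.

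A set $S$ is \emph{porous at} $x\in S$ if $\limsup_{y\to x}\dist(y,S)/d(x,y)>0$, and \emph{porous} if this holds at each of its points. Porous sets are null in doubling spaces and in every LDS \cite{BS}. If porous sets are null, then $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$ almost everywhere and Lebesgue's differentiation theorem holds. Moreover, almost no point of a set $S$ is a porosity point of $S$, and so for Lipschitz $u$
\begin{equation}\label{e:local}
\Lip u=\Lip(u|_S)\quad\text{almost everywhere on }S.
\end{equation}
See \cite[Section 2]{BL} for these facts.

On a doubling space, $M$ is the centered maximal operator and $M_qg=(Mg^q)^{1/q}$. For $h\ge0$ and $s>0$ we have, everywhere,
\begin{equation}\label{e:MM}
M\one_{\{Mh>s\}}\le C\,Mh/s,
\end{equation}
where $C$ depends only on the doubling constant $D$. This is trivial at $x$ if $s\le D^2Mh(x)$. Otherwise $\{Mh>s\}\cap B(x,r)\subset\{M(h\one_{B(x,2r)})>s\}$, and the weak type $(1,1)$ inequality applies.

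\subsection{Poincar\'e inequalities and rectifiability}
For $q,P,\lambda\ge1$ and $\epsilon\ge0$, consider the inequality
\begin{equation}\label{e:API}
\mo(u,B(x,r))\le r\bigg(P\Big(\fint_{B(x,\lambda r)}(\Lip u)^q\,d\mu\Big)^{1/q}+\epsilon\bigg)
\quad\text{for all 1-Lipschitz }u.
\end{equation}
A complete doubling space is \emph{$q$-PI} if there are $P,\lambda$ such that \eqref{e:API} holds with $\epsilon=0$ on all balls. By \cite{Ke}, this agrees with the definition by upper gradients in \cite{HK}. We say that the \emph{asymptotic $q$-Poincar\'e inequality} holds at $x$ if there are $P,\lambda$ such that, for each $\epsilon>0$, \eqref{e:API} holds for all small $r$. Bate and Li state their inequality with $*$-upper gradients. On an LDS the minimal one is $\Lip u$ \cite{BES}, so nothing is lost by using $\Lip u$.

We use two standard theorems. A $p$-PI space with $p>1$ is $q$-PI for some $q\in[1,p)$ \cite{KZ}. A pointed measured Gromov-Hausdorff limit of $p$-PI spaces with uniform constants is $p$-PI \cite{Ch,Ke}.

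\begin{definition}
A set $S\subset X$ is \emph{$p$-PI rectifiable} if it is covered, up to a null set, by countably many Borel sets $K\subset X$, each with a biLipschitz embedding $\iota$ into a $p$-PI space $(Z,\nu)$ such that $\iota_\#(\mu|_K)\ll\nu$. It is \emph{strongly} $p$-PI rectifiable if one can take $K$ and $Z$ compact, $\iota$ isometric and $\iota_\#(\mu|_K)=\nu|_{\iota(K)}$. We omit $p$ if it may depend on $K$.
\end{definition}

Our positive results give the strong notion and our examples exclude the weak one.

\begin{lemma}\label{l:regular}
Suppose that porous subsets of $X$ are null. Let $K$ be as in the definition, and identify it with $\iota(K)$. Then almost all of $K$ is covered by countably many compact sets $K'\subset K$ such that $\mu\approx\nu$ on $K'$, and $\mu(B_X(x,r))\approx\nu(B_Z(x,r))$ uniformly for $x\in K'$ and small $r$.
\end{lemma}

\begin{proof}
Splitting $K$ according to the size of $d\mu/d\nu$, we may assume that $\mu\approx\nu$ on $K$. At almost every point of $K$, the set $K$ has density one in both spaces and $\mu$ is doubling at small scales. By Egorov's theorem these properties hold uniformly on compact sets exhausting $K$. If $L$ is the biLipschitz constant, then on such a set
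\[
\mu(B_X(x,r))\le2\mu(K\cap B_X(x,r))\le C\nu(B_Z(x,Lr))\le C\nu(B_Z(x,r)).
\]
The reverse inequality is symmetric.
\end{proof}

\subsection{Differentiability and tangents}
A space is an LDS if it is a countable union of Borel sets $U_i$ with Lipschitz maps $\phi_i\colon X\to\R^{n_i}$ such that, for every Lipschitz $f$ and almost every $x\in U_i$, there is a unique linear map $A$ with $\Lip(f-A\circ\phi_i)(x)=0$. It is an RNP-LDS if the same holds for $f$ with values in any Banach space with the Radon-Nikodym property. We quote two results.

\begin{theorem}\label{t:known}
\begin{enumerate}[(1)]
\item \textup{(\cite[Section 4]{BL})} In an RNP-LDS, $\lim_{t\to0}\zeta(x,t)=0$ almost everywhere.
\item \textup{(\cite{CK}, \cite[Theorem 1.1]{EB})} A strongly PI rectifiable space whose porous sets are null is an RNP-LDS.
\end{enumerate}
\end{theorem}

A \emph{tangent} at $x$ is a pointed measured Gromov-Hausdorff limit $(Y,d,\nu,y)$ of the spaces $(X,d/r_j,\mu/\mu(B(x,r_j)),x)$, where $r_j\to0$. Suppose that porous sets are null. Then at almost every $x$, every sequence $r_j\to0$ has a subsequence that gives a tangent, and this tangent is complete and doubling. A measurable subset has the same tangents as $X$ at almost all of its points. See \cite[Section 6]{BL} and \cite{LD}.

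\section{Removing the error from a Poincar\'e inequality}\label{s:error}

The error that we can tolerate is measured by the following quantity. For $1\le q\le p$ put
\[
\Theta_p(q,P,\epsilon)=\inf_{\Lambda\ge2,\ k\in\N}\bigg[\frac Pk\Big(\sum_{i=1}^k\Lambda^{i(q-p)}\Big)^{1/q}+\epsilon\Lambda^k\bigg].
\]
It is nondecreasing and homogeneous of degree one in $(P,\epsilon)$.

\begin{lemma}\label{l:error}
For each $D$ there is $c_1(D)>0$ with the following property. Let $(Z,d,\nu)$ be compact and $D$-doubling, let $1<p<\infty$ and $1\le q\le p$, and suppose that $\Theta_p(q,P,\epsilon)<c_1(D)$. Suppose also that, for some $r_1>0$,
\begin{equation}\label{e:maxAPI}
\mo(u,B(z,r))\le r\big(P\,M_q(\Lip u)(z)+\epsilon\big)
\end{equation}
for all $z\in Z$, $r\le r_1$ and 1-Lipschitz $u$. Then $Z$ is a finite disjoint union of compact $p$-PI spaces.
\end{lemma}

\begin{proof}
Here $C$ depends only on $D$. Fix $\Lambda$ and $k$ for which the bracket defining $\Theta_p$ is less than $c_1$. Telescoping \eqref{e:maxAPI} over balls centered at $x$ and at $y$ shows that, if $v$ is $L$-Lipschitz and $d(x,y)\le r_1/2$, then
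\begin{equation}\label{e:pointwise}
|v(x)-v(y)|\le Cd(x,y)\Big(P\max_{z\in\{x,y\}}M_q(\Lip v)(z)+\epsilon L\Big).
\end{equation}

For $t>0$, let $\alpha(t)$ be the supremum of $|u(x)-u(y)|/(t\,d(x,y))$ over all 1-Lipschitz $u$ with $\osc u\le tr_1/2$ and all $x\ne y$ at which $M_p(\Lip u)\le t$. Then $A(t)=\sup_{s\ge t}\alpha(s)\le1/t$ is finite. We claim that it is bounded independently of $t$.

Take $u,x,y$ as in the definition of $\alpha(t)$, and write $g=\Lip u$ and $A=A(t)$. The set $F_i=\{M_pg\le\Lambda^it\}$ contains $x$ and $y$, and $u|_{F_i}$ is $A\Lambda^it$-Lipschitz. Let $u_i$ be an extension with the same constant and put $v=\frac1k\sum_{i=1}^ku_i$. Then $v$ agrees with $u$ at $x$ and $y$, and is $A\Lambda^kt$-Lipschitz. Using \eqref{e:local}, and then the facts that the $F_i$ increase and $\Lambda\ge2$, we get almost everywhere
\[
\Lip v\le g+\frac{At}k\sum_{i=1}^k\Lambda^i\one_{Z\setminus F_i}
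\le g+\frac{2At}k\Big(\sum_{i=1}^k\Lambda^{iq}\one_{Z\setminus F_i}\Big)^{1/q}.
\]
By \eqref{e:MM}, $M\one_{Z\setminus F_i}\le C\Lambda^{-ip}$ at $x$ and $y$. Hence at these points
\[
M_q(\Lip v)\le t+\frac{CAt}k\Big(\sum_{i=1}^k\Lambda^{i(q-p)}\Big)^{1/q}.
\]
We apply \eqref{e:pointwise} if $d(x,y)\le r_1/2$, and the bound on $\osc u$ otherwise, to obtain
\[
\alpha(t)\le1+CP+Cc_1A(t).
\]
Choose $c_1$ so that $Cc_1\le1/2$. Since $A$ is nonincreasing, it follows that $A(t)\le1+CP+A(t)/2$, which proves the claim. By homogeneity, there is $C'$ such that every Lipschitz $u$ satisfies
\begin{equation}\label{e:global}
|u(x)-u(y)|\le C'd(x,y)\big(M_p(\Lip u)(x)+M_p(\Lip u)(y)+\osc u/r_1\big).
\end{equation}

Next we localize. Suppose that $\delta=d(x,y)\le r_1/4C'$ and $a=u(y)-u(x)>0$. Put $R=8C'\delta$ and
\[
h=\min\big\{(u-u(x))_+,\ a(1-d(\cdot,y)/R)_+\big\}.
\]
Then $h(y)-h(x)=\osc h=a$ and $\Lip h\le g'+a/R$, where $g'=\one_{B(y,R)}\Lip u$. In \eqref{e:global} for $h$, the terms containing $a$ on the right add up to at most $a/2$. Therefore
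\[
|u(x)-u(y)|\le2C'\delta\,\big(M_pg'(x)+M_pg'(y)\big).
\]
If $x,y$ lie in a ball $B$ of radius at most $r_2=r_1/8C'$, then $g'\le\one_{(16C'+1)B}\Lip u$. We average over $x,y\in B$. Since $p>1$, the weak type inequality and Kolmogorov's inequality give the $p$-Poincar\'e inequality on $B$.

Finally, call two points equivalent if they are joined by a chain with steps shorter than $r_2$. There are finitely many classes, and they are compact and open. Each class $Z'$ is doubling. It satisfies the Poincar\'e inequality for radii up to $r_2$, as we see by extending functions by zero. Cover $Z'$ by finitely many balls of radius $r_2$ whose intersection graph is connected. Comparing averages on intersecting balls bounds $\mo(u,Z')$ by a multiple of $\|\Lip u\|_{L^p(Z')}$. After enlarging the constants, this covers all larger radii.
\end{proof}

\section{Asymptotic Poincar\'e inequalities and $p$-PI rectifiability}\label{s:main}

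We now fill the holes of a compact subset of $X$ with a graph. The essential point is that $P$ and $\epsilon$ change only by a factor depending on the doubling constant, while $q$ does not change.

\begin{proposition}\label{p:thicken}
There are constants $c_0(D)\in(0,1)$ with the following property. Suppose that porous subsets of $X$ are null, $1<p<\infty$ and $1\le q\le p$. Let $S$ be the set of $x\in\spt\mu$ for which there are $D,\lambda\in\N$, $P\ge1$ and $\epsilon>0$ with $\Theta_p(q,P,\epsilon)<c_0(D)$, such that \eqref{e:API} and $\mu(B(x,2r))\le D\mu(B(x,r))$ hold for all small $r$. Then $S$ is strongly $p$-PI rectifiable.
\end{proposition}

\begin{proof}
We may take $P$ and $\epsilon$ rational. So it suffices to fix all parameters and to treat the set $E$ of $x\in\spt\mu$ at which both inequalities hold for all $r<r_0$. This set is closed: the inequalities pass to a limit point for those radii at which the relevant spheres are null, and then to all radii by left continuity.

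Put $\eta=\min\{1/2,(\epsilon/P)^q\}$, and note that $\eta\le\epsilon$. By inner regularity and the theorems of Lebesgue and Egorov, it suffices to treat a compact set $K$ for which there are a compact set $A$ with $K\subset A\subset E$ and a number $R\ge\diam K$ such that
\begin{equation}\label{e:dense}
\mu(B(z,s)\setminus A)\le\eta\,\mu(B(z,s))\qquad(z\in K,\ s\le R).
\end{equation}
We may take $R$ so small that the doubling condition applies to all balls centered in $A$ that appear below. Constants in this proof depend only on $D$.

\emph{The space $Z$.} Let $\delta=\dist(\cdot,K)$ and $A'=A\cap\{\delta\le R\}$. By the $5r$-covering lemma, choose $V\subset A'\setminus K$ so that the balls $B_v=B(v,\rho_v)$, with $\rho_v=\delta(v)/100$, are disjoint and the balls $5B_v$ cover $A'\setminus K$. For distinct $v,w\in V$, write $v\sim w$ if $d(v,w)\le20\max\{\rho_v,\rho_w\}$. In that case $4/5\le\rho_v/\rho_w\le5/4$ and $\mu(B_v)\approx\mu(B_w)$. Hence each $v$ has boundedly many neighbours.

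To the metric space $K\cup V$ we glue an interval of length $d(v,w)$ between each pair $v\sim w$. We also attach to each $v$, by one end, an interval of length $\rho_v$. Call the result $Z$. The glued metric restricts to $d$ on $K\cup V$. Let $T_v^*$ be the union of the intervals at $v$. Let $T_v\subset T_v^*$ consist of the free interval and the nearer halves of the others, so that $T_v\subset B_Z(v,13\rho_v)$. Only finitely many $\rho_v$ exceed any given positive number, so $Z$ is compact. Define
\[
\nu=\mu|_K+\sum_{v\in V}\frac{\mu(B_v)}{\rho_v}\,\Hd^1|_{T_v}.
\]
Then $\nu(T_v)\approx\nu(T_v^*)\approx\mu(B_v)$.

\emph{Doubling.} For $z\in K$ and $r\le10R$ we claim that
\begin{equation}\label{e:compare}
\nu(B_Z(z,r))\approx\mu(B(z,r)).
\end{equation}
If $T_v$ meets $B_Z(z,r)$, then $\rho_v\le r/87$ and $B_v\subset B(z,2r)\setminus K$. This gives the upper bound. The set $A\cap B(z,r/10)$ is covered by $K$ and by balls $5B_v$ with $T_v\subset B_Z(z,r)$. With \eqref{e:dense}, this gives the lower bound.

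Now let $z\in T_v$. If $r\le\rho_v/4$, then $B_Z(z,r)$ is a connected subset of the star $T_v^*$, and its measure is comparable to $r\mu(B_v)/\rho_v$. If $r>\rho_v/4$ and $z'\in K$ is nearest to $z$, then $d(z,z')\le452r$ and $\nu(B_Z(z,r))\approx\nu(B_Z(z',r))$. For the lower bound here, use the preceding estimate if $r\le1000\rho_v$, and the inclusion $B_Z(z',r/2)\subset B_Z(z,r)$ otherwise. Since $\diam Z\le5R$, the measure $\nu$ is doubling with a constant depending only on $D$.

\emph{The inequality on $Z$.} Let $u$ be 1-Lipschitz on $Z$ and $g=\Lip u$. We prove \eqref{e:maxAPI} with $(CP,C\epsilon)$ in place of $(P,\epsilon)$. If $z\in T_v$ and $r\le\rho_v/4$, the oscillation of $u$ on $B_Z(z,r)$ is at most $\int_{B_Z(z,r)}g\,d\Hd^1\le Cr\,Mg(z)$. For all other balls we move the center to $K$ as above. It therefore suffices to show, for $z\in K$ and $r\le R/2\lambda$, that
\begin{equation}\label{e:goal}
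\mo(u,B_Z(z,r))\le Cr(PG+\epsilon),\qquad G=\sup_{s\ge r}\Big(\fint_{B_Z(z,s)}g^q\,d\nu\Big)^{1/q}.
\end{equation}

Put $\psi_v=(10-d(\cdot,v)/\rho_v)_+$, and define $U$ on $A'$ by
\[
U=u\ \text{ on }K,\qquad U=\sum_vu(v)\psi_v\Big/\sum_v\psi_v\ \text{ on }A'\setminus K.
\]
Let $g_v=\fint_{T_v^*}g\,d\nu\le1$, so that $|u-u(v)|\le C\rho_vg_v$ on $T_v^*$. On $6B_v\cap A'$, only $v$ and its neighbours contribute to $U$. Hence $U$ is $Cg_v$-Lipschitz there and $|U-u(v)|\le C\rho_vg_v$. In particular $|U(x)-u(x')|\le C\delta(x)$ whenever $x'\in K$ is nearest to $x\in A'$. Two points $x,y\in A'$ either lie in a common ball $6B_v$ or satisfy $\delta(x)+\delta(y)\le Cd(x,y)$. So $U$ is $C$-Lipschitz on $A'$, and we extend it to $X$.

By \eqref{e:local}, $\Lip U\le g$ almost everywhere on $K$, and $\Lip U\le Cg_v$ almost everywhere on $5B_v\cap A'$. For $r\le s\le R$, Jensen's inequality and \eqref{e:compare} give
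\begin{equation}\label{e:gv}
\int_{K\cap B(z,s)}g^q\,d\mu+\sum_{5B_v\cap B(z,s)\ne\emptyset}g_v^q\,\mu(B_v)\le C\int_{B_Z(z,2s)}g^q\,d\nu\le CG^q\mu(B(z,s)).
\end{equation}
With \eqref{e:dense}, this yields $(\fint_{B(z,s)}(\Lip U)^q\,d\mu)^{1/q}\le C(G+\epsilon/P)$. Put $B=B(z,2r)$ and $a=U_B$. Then \eqref{e:API} gives
\[
\int_B|U-a|\,d\mu\le Cr(PG+\epsilon)\mu(B).
\]
This bounds the integral of $|u-a|$ over $K\cap B_Z(z,r)$. If $T_v$ meets $B_Z(z,r)$, then $B_v\subset B$. We have $|U-u(v)|\le C\rho_vg_v$ on $B_v\cap A$ and $|U-u(v)|\le C\rho_v$ on $B_v\setminus A$, so
\begin{align*}
\int_{T_v}|u-a|\,d\nu&\le C\mu(B_v)\big(|u(v)-a|+\rho_vg_v\big)\\
&\le C\int_{B_v}|U-a|\,d\mu+Cr\,g_v\mu(B_v)+Cr\,\mu(B_v\setminus A).
\end{align*}
We sum over these $v$, using \eqref{e:gv} with H\"older's inequality, \eqref{e:dense} and \eqref{e:compare}. This proves \eqref{e:goal}.

Since $\Theta_p(q,CP,C\epsilon)<Cc_0(D)$, Lemma \ref{l:error} applies to $Z$ when $c_0(D)$ is small enough. The intersections of $K$ with the resulting pieces are the required sets.
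\end{proof}

\begin{theorem}\label{t:main}
Suppose that porous subsets of $X$ are null. For $S\subset X$ and $1<p<\infty$, the following are equivalent.
\begin{enumerate}[(a)]
\item $S$ is $p$-PI rectifiable.
\item The asymptotic $p$-Poincar\'e inequality holds at almost every $x\in S$.
\item For almost every $x\in S$, $\liminf_{t\to0}t^{-1/p}\zeta(x,t)=0$.
\item For almost every $x\in S$ there is $q\in[1,p)$ with $\zeta(x,t)=O(t^{1/q})$.
\end{enumerate}
If they hold, then $S$ is strongly $p$-PI rectifiable.
\end{theorem}

\begin{proof}
Assume (a). Let $K$ be one of the compact sets from Lemma \ref{l:regular}, embedded in $(Z,\nu)$ with biLipschitz constant $L$. By \cite{KZ}, $Z$ is $q$-PI for some $q<p$. Let $x\in K$ be a density point of $K$ in both spaces. Given a 1-Lipschitz $u$ on $X$, extend $u|_K$ to an $L$-Lipschitz function $U$ on $Z$. By \eqref{e:local}, $\Lip U\le L\Lip u$ almost everywhere on $K$. Let $a$ be the mean of $U$ on $B_Z(x,Lr)$. Then $|u-a|\le Cr$ on $B_X(x,r)$. So, for some $\lambda\in\N$ and uniformly in $u$,
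\[
\fint_{B_X(x,r)}|u-a|\,d\mu\le C\mo(U,B_Z(x,Lr))+o(r)\le Cr\Big(\fint_{B_X(x,\lambda r)}(\Lip u)^q\,d\mu\Big)^{1/q}+o(r).
\]
This implies (b). Since $(\Lip u)^q\le\Lip u$, it also implies (d), which implies (c).

Assume (b). By pointwise doubling we may take $\lambda\in\N$. We have $\Theta_p(p,P,\epsilon)\le Pk^{1/p-1}+2^k\epsilon$. This is arbitrarily small if we choose first $k$ and then $\epsilon$, so Proposition \ref{p:thicken} applies with $q=p$.

Finally, suppose that $t+\zeta(x,t)<\theta$ for some $t\le2^{-p}$. Choose $\lambda$ so that the supremum in \eqref{e:zeta} is less than $\theta$ for all small $r$. Given a 1-Lipschitz $u$, let $s$ be the mean of $\Lip u$ on $B(x,\lambda r)$. The function $tu/(t+s)$ is admissible in \eqref{e:zeta}, so $\mo(u,B(x,r))\le r\theta(s/t+1)$. This is \eqref{e:API} with $(q,P,\epsilon)=(1,\theta/t,\theta)$. Taking $k=1$ and $\Lambda=t^{-1/p}$ gives
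\begin{equation}\label{e:onescale}
\Theta_p(1,\theta/t,\theta)\le2\theta t^{-1/p}.
\end{equation}
Under (c) the right side can be made arbitrarily small, because $p>1$. So Proposition \ref{p:thicken} applies with $q=1$.
\end{proof}

\begin{corollary}\label{c:power}
Suppose that porous subsets of $X$ are null. Then the limit
\[
\frac1{p_X(x)}:=\lim_{t\to0}\frac{\log(t+\zeta(x,t))}{\log t}\in[0,1]
\]
exists almost everywhere. For $1<p<\infty$, a set $S$ is $p$-PI rectifiable if and only if $p_X<p$ almost everywhere on $S$. For almost every $x$, we have $p_X(x)<\infty$ if and only if $\lim_{t\to0}\zeta(x,t)=0$. The space $X$ is an RNP-LDS if and only if $p_X<\infty$ almost everywhere.
\end{corollary}

\begin{proof}
The lower and upper limits lie in $[0,1]$. For rational $p>1$, consider the set on which $1/p$ lies strictly between them. There (c) holds and (d) fails, so the set is null. Thus the limit exists almost everywhere, and (d) says that $p_X<p$.

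If $\zeta(x,t)\to0$, take $t=2^{-p}$ with $p$ a large integer. Then the right side of \eqref{e:onescale} equals $4\theta$ and can be made arbitrarily small. By Proposition \ref{p:thicken}, the set of such $x$ is PI rectifiable, so $p_X<\infty$ almost everywhere on it. The converse is clear. The last assertion now follows from Theorem \ref{t:known}.
\end{proof}

\section{Tangents detect RNP-differentiability}\label{s:tangents}

Real valued differentiability enters only through the following lemma.

\begin{lemma}\label{l:sharp}
Let $X$ be an LDS, and let $h_k$ be 1-Lipschitz functions with $\|h_k\|_\infty\to0$ and $\int\Lip h_k\,d\mu\to0$. Then $h_k^\#\to0$ in measure.
\end{lemma}

\begin{proof}
Suppose instead that, along a subsequence, the open sets $V_k=\{h_k^\#>c\}$ have measure at least $c>0$. Passing to a further subsequence, we choose inductively radii $\rho_k\downarrow0$ such that $\|h_k\|_\infty\le2^{-k-1}\rho_{k-1}$ and such that the closed set
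\[
G_k=\{z:|h_k(z)-h_k(z')|\le2^{-k}d(z,z')\text{ for all }z'\in B(z,\rho_k)\}
\]
has $\mu(X\setminus G_k)\le2^{-k}$. For $z\in G_k$ and $z'\in X$ we then have
\begin{equation}\label{e:lacunary}
|h_k(z)-h_k(z')|\le2^{-k}d(z,z')\quad\text{unless}\quad\rho_k\le d(z,z')<\rho_{k-1}.
\end{equation}
Fix $m\ge2$ with $2^{1-m}<c/4$ and put $G=\bigcap_{k\ge m}G_k$. Choose $n$ so that the union $U$ of the charts of dimension at most $n$ has $\mu(X\setminus U)<c/4$. Fix an integer $N>2n\mu(X)/c$. For each residue class $a$ modulo $N$, let
\[
F_a=\sum_{k\ge m,\ k\equiv a}h_k|_G,\qquad W_a=G\cap U\cap\limsup_{k\equiv a}V_k.
\]
By \eqref{e:lacunary}, $F_a$ is 2-Lipschitz, and we extend it to $X$. Since $\mu(W_a)\ge c/2$, the points that lie in more than $n$ of the sets $W_a$ form a set of positive measure. Choose such a point $z$ at which $G$ is not porous and every $F_a$ is differentiable in a chart of dimension at most $n$.

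By linear dependence of the derivatives, there is a combination $F=\sum_{a:z\in W_a}t_aF_a$ with $\Lip F(z)=0$ and $\max|t_a|=|t_b|=1$ for some $b$. For infinitely many $k\equiv b$ there is $z_k$ with $|h_k(z)-h_k(z_k)|>c\,d(z,z_k)$, and necessarily $z_k\to z$. As $G$ is not porous at $z$, we may take $z_k\in G$ at the cost of replacing $c$ by $c/2$. Then $k$ is the only exceptional index in \eqref{e:lacunary} for the pair $z,z_k$. Hence $|F(z)-F(z_k)|\ge(c/4)\,d(z,z_k)$, a contradiction.
\end{proof}

\begin{theorem}\label{t:tangents}
For a metric measure space $X$, the following are equivalent.
\begin{enumerate}[(1)]
\item $X$ is an RNP-LDS.
\item $X$ is an LDS and, at almost every point, every tangent is a PI space.
\item $X$ is an LDS and, at almost every point, every tangent has the constancy property.
\end{enumerate}
\end{theorem}

\begin{proof}
An RNP-LDS is strongly PI rectifiable, so at almost every point its tangents are tangents of PI spaces. Thus (1) implies (2), as in \cite{EB}. Clearly (2) implies (3).

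Assume (3), and suppose that (1) fails. By Corollary \ref{c:power}, the set of $x$ with $\inf_{t>0}\zeta(x,t)>0$ is not null. Take such an $x$ at which $\mu$ is pointwise doubling, tangents exist along subsequences, and all tangents have the constancy property. Apply \eqref{e:zeta} with $\lambda=j$ and with $t=t_j$ decreasing fast enough. We obtain $\theta>0$, radii $r_j\to0$ and 1-Lipschitz functions $u_j$ such that $u_j(x)=0$,
\[
\mo(u_j,B(x,r_j))\ge\theta r_j,\qquad\fint_{B(x,Rr_j)}\Lip u_j\,d\mu\to0\quad\text{for every }R\ge1.
\]
Along a subsequence, the rescaled spaces converge to a tangent $(Y,d,\nu,y)$ inside a common ambient space, and $u_j/r_j$ converges to a nonconstant 1-Lipschitz function $u$ on $Y$. By the constancy property there are $R\ge1$, $c>0$ and a compact set $E\subset B(y,R)$ such that $\Lip u>c$ on $E$ and $\nu(E)>c\,\nu(B(y,11R))$.

Given $0<\epsilon<1$, let $\psi=\dist(\cdot,\epsilon R\Z)$, $B_j=B(x,2Rr_j)$ and
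\[
h_j=\min\big\{r_j\psi(u_j/r_j),\ \epsilon(2Rr_j-d(x,\cdot))_+\big\}.
\]
On $B(x,Rr_j)$ the minimum is the first term. For each $a\in\R$, we have $|\psi(a)-\psi(a')|=|a-a'|$ when $a'$ is close to $a$. So for each $y_1\in E$ there is $y_2\in B(y,R)$ with $|\psi(u(y_1))-\psi(u(y_2))|>c\,d(y_1,y_2)$. This strict inequality persists at nearby points of the rescaled spaces. By compactness of $E$, for large $j$ we have $(h_j|_{B_j})^\#>c$ throughout a fixed ambient neighbourhood of $E$. By weak convergence of the measures, for large $j$ the ball $B=B_j$ and the 1-Lipschitz function $h=h_j$ satisfy
\begin{equation}\label{e:tile}
0\le h\le\epsilon\one_B,\qquad\int_B\Lip h\,d\mu\le2\epsilon\mu(B),\qquad\mu(\{(h|_B)^\#>c\})\ge c\,\mu(5B).
\end{equation}

The constant $c$ depends on $x$ but not on $\epsilon$. So there are one $c>0$ and a set $S$ of outer measure $\mu^*(S)>0$ such that, for every $\epsilon$, each point of $S$ is the center of a ball of radius at most one as in \eqref{e:tile}. Choose disjoint such balls whose fivefold dilates cover $S$, and let $H_\epsilon$ be the supremum of the corresponding functions. It is 1-Lipschitz and bounded by $\epsilon$. By \eqref{e:local}, $\int\Lip H_\epsilon\,d\mu\le2\epsilon\mu(X)$. However, $\mu(\{H_\epsilon^\#>c\})\ge c\,\mu^*(S)$. Letting $\epsilon\to0$ contradicts Lemma \ref{l:sharp}.
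\end{proof}

\section{Construction of spaces from sequences of graphs}\label{s:graphs}

Let $G_1,G_2,\dots$ be finite connected graphs with at least one edge. Give their vertex sets the path metrics, and probability measures $w_k$ that are doubling with a common constant. Constants in this section depend only on that constant. Degrees are bounded and adjacent vertices have comparable mass. We write $|\nabla f|(v)=\max_{v'\sim v}|f(v')-f(v)|$. Colour the edges of each graph with a fixed number $\chi$ of colours, so that edges with a common vertex have different colours.

Choose numbers $a_k>0$, and put $r_k=a_k\diam G_k$, so that
\[
1/(\chi a_1)\in4\N,\qquad a_k/a_{k+1}\in2\N,\qquad r_{k+1}\le4^{-k}a_k.
\]
Let $\T=\R/\Z$ and $T_k=a_k(\Z+\frac12)\subset\T$. The sets $T_k$ are disjoint, and $T_1\cup\dots\cup T_k$ is $a_k/2$-separated. Colour the points of $T_k$ cyclically. For $\sigma\in T_k$, let $\tau_\sigma$ be the involution of $G_k$ that exchanges the ends of each edge having the colour of $\sigma$.

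In $\T\times G_1\times\dots\times G_k$, identify $(\sigma,\omega)$ with $(\sigma,\omega')$ if $\sigma\in T_l$ for some $l\le k$ and $\omega'$ is obtained from $\omega$ by applying $\tau_\sigma$ to the $l$th coordinate. The result is a finite metric graph. Its path metric defines a pseudometric $d_k$ on $\T\times\prod_lG_l$. Moving the $k$th coordinate along one edge costs at most $2\chi a_k$, so $d_k\le d_{k+1}\le d_k+Cr_{k+1}$. Let $d=\lim d_k$ and let $X$ be the associated metric space. It is compact, and it is geodesic as a Gromov-Hausdorff limit of geodesic spaces. Let $\mu$ be the image of $ds\times\prod w_k$. We denote points of $X$ by representatives $x=(s,\omega)$.

For $r>0$, let $I\subset\T$ be the ball of radius $r$ about $s$, and define
\[
\cR(x,r)=I\times\prod_kJ_k,\qquad
J_k=\begin{cases}\{v:d_{G_k}(v,\omega_k)\le2r/a_k\}&\text{if }a_k\le r,\\
\{\omega_k\}\cup\{\tau_\sigma\omega_k:\sigma\in T_k\cap I\}&\text{if }a_k>r.\end{cases}
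\]

\begin{lemma}\label{l:balls}
We have $B(x,r)\subset\cR(x,r)\subset B(x,Cr)$, and $\mu$ is doubling.
\end{lemma}

\begin{proof}
A path of length less than $r$ moves the $k$th coordinate by at most $1+r/a_k$. If $a_k>r$, it passes over at most one point of $T_k$. This gives the first inclusion. The arc $I$ contains at most four points of $\bigcup_{a_k>r}T_k$, and
\begin{equation}\label{e:sum}
\sum_{a_k\le r}\min\{r,r_k\}\le2r.
\end{equation}
Changing the coordinates one at a time therefore gives the second inclusion. Finally, the factors of $\cR(x,r)$ and $\cR(x,2r)$ differ for at most four $k$ with $a_k>2r$, and for at most one other $k$. In each case their measures are comparable.
\end{proof}

We need two ways of passing between $X$ and the graphs. If $u$ is Lipschitz on $X$, then $|\partial_su|\le\Lip u$ almost everywhere. If $\tau_\sigma v=v'$, then, displaying only the $k$th coordinate,
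\begin{equation}\label{e:edge}
u(s,v)-u(s,v')=\int_\sigma^s\big(\partial_su(\cdot,v)-\partial_su(\cdot,v')\big).
\end{equation}
For every edge $vv'$ of $G_k$ there is such a $\sigma$ with $|s-\sigma|\le\chi a_k$.

Conversely, let $f$ be 1-Lipschitz on $G_k$. Put $\hat f(\sigma,\omega)=\frac{a_k}2(f(\omega_k)+f(\tau_\sigma\omega_k))$ for $\sigma\in T_k$, and interpolate linearly in $s$. This respects the identifications, so $\hat f$ is 1-Lipschitz on $X$. Moreover
\begin{equation}\label{e:lift}
|\hat f(s,\omega)-a_kf(\omega_k)|\le\tfrac{a_k}2|\nabla f|(\omega_k),\qquad
\Lip\hat f(s,\omega)\le|\nabla f|(\omega_k)\ \text{ if }s\notin T_k.
\end{equation}

\section{The endpoint $p=1$ and the exponents of tangents}\label{s:paths}

The first two examples come from weighted paths. Let $b\in4\N$, $n\in\N$ and $1\le\beta\le\beta_0$. Constants may depend on $\beta_0$. Let $G$ be the path $\{0,\dots,b^n-1\}$, and write its vertices with $n$ digits in base $b$. Let $\ell(v)$ be the largest $i$ such that the first $i$ digits of $v$ all lie in $[b/4,3b/4)$, and let $w(v)$ be proportional to $\beta^{-\ell(v)}$. Put $L_i=\{\ell\ge i\}$. For an interval $J\subset G$, put $\ell_J=\min_J\ell$.

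\begin{lemma}\label{l:weights}
For intervals $J\subset J'\subset G$ and $i\ge0$:
\begin{enumerate}[(1)]
\item $|J\cap L_{\ell_J+i}|\le12\cdot2^{-i}|J|$;
\item if $|J'|\le b|J|$, then $\ell_{J'}\le\ell_J\le\ell_{J'}+3$;
\item $w(J)\approx\beta^{-\ell_J}|J|/|G|$.
\end{enumerate}
In particular, $w$ is doubling with a constant depending only on $\beta_0$.
\end{lemma}

\begin{proof}
Let $m=\ell_J$. A point of $L_{m+2}$ lies in the middle half of a $b$-adic interval of length $b^{n-m-1}$ contained in $L_{m+1}$. So if $J$ meets $L_{m+2}$, then $|J|\ge b^{n-m-2}$. In that case $J$ is covered by $b$-adic intervals of length $b^{n-m-2}$ with total length at most $3|J|$. The set $L_{m+i}$ fills at most a fraction $2^{2-i}$ of each. This proves (1).

Now let $m=\ell_{J'}$ and suppose that $J\subset L_{m+4}$. The components of $L_{m+4}$ have length $b^{n-m-3}/2$, whereas $|J'|\ge b^{n-m-2}$. This proves (2). By (1), $\ell<\ell_J+5$ on at least half of $J$. Since $\ell_G=0$, this gives (3).
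\end{proof}

Choose parameters $(b_k,n_k,\beta_k)$ and form $X$ as in Section \ref{s:graphs}.

\begin{lemma}\label{l:pathPI}
If $p>1$ and $\sup_k\sum_{i=0}^{n_k}2^{-i}\beta_k^{i/(p-1)}<\infty$, then $X$ is $p$-PI. If every $\beta_k=1$, then $X$ is $1$-PI. If $\beta_k\to1$, then the asymptotic $1$-Poincar\'e inequality holds at every point.
\end{lemma}

\begin{proof}
Let $u$ be 1-Lipschitz and $g=\Lip u$. Obtain $\cR'$ from $\cR(x,r)$ by enlarging the radius of $I$ to $(\chi+1)r$. Then $B(x,r)\subset\cR'\subset B(x,Cr)$. For $v\in J_k$, let $g_k(v)$ be the mean of $g$ over the part of $\cR'$ with $k$th coordinate $v$.

We bound the mean difference of $u$ at two independent points of the product $\cR(x,r)$ by changing one coordinate at a time. The circle coordinate contributes at most $Cr\fint_{\cR'}g$. By \eqref{e:edge}, so do the at most four nontrivial coordinates with $a_k>r$. If $a_k\le r$, then \eqref{e:edge} bounds the mean difference across an edge $vv'$ of $J_k$ by $Ca_k(g_k(v)+g_k(v'))$. We sum over the edges of $J_k$ and use $a_k|J_k|\le C\min\{r,r_k\}$ to get
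\[
\mo(u,B(x,r))\le Cr\fint_{\cR'}g\,d\mu+C\sum_{a_k\le r}\min\{r,r_k\}\,m_k,\qquad m_k=\frac1{|J_k|}\sum_{v\in J_k}g_k(v).
\]
By Lemma \ref{l:weights}(3), $w_k(v)/w_k(J_k)\approx\beta_k^{\ell_{J_k}-\ell(v)}/|J_k|$. So H\"older's inequality and Lemma \ref{l:weights}(1) give
\[
m_k\le C\Big(\fint_{\cR'}g^p\,d\mu\Big)^{1/p}\Big(\sum_{i=0}^{n_k}2^{-i}\beta_k^{i/(p-1)}\Big)^{1-1/p}.
\]
With \eqref{e:sum}, this proves the first assertion. Splitting $J_k$ at $\ell=\ell_{J_k}+i$ and using $g_k\le1$, we also get
\[
m_k\le C\beta_k^i\fint_{\cR'}g\,d\mu+12\cdot2^{-i}\qquad(i\ge0).
\]
For the second assertion let $i\to\infty$. For the third, take $i=i_k\to\infty$ with $\beta_k^{i_k}\le2$, and note that only large $k$ occur when $r$ is small.
\end{proof}

Our test functions are $f_i(v)=|L_i\cap[0,v]|$ on $G_k$, for $1\le i\le n_k$. Such a function is 1-Lipschitz, and its gradient vanishes at distance more than one from $L_i$. It equals $0$ on the first quarter of $G_k$ and $2^{-i}|G_k|$ on the last quarter. Each of these quarters has measure at least $1/4$, while
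\begin{equation}\label{e:Li}
w_k(L_i)\le C(2\beta_k)^{-i}.
\end{equation}

\begin{theorem}\label{t:endpoint}
There is a compact geodesic space that is $p$-PI for all $p>1$ and satisfies the asymptotic $1$-Poincar\'e inequality at every point, but has no $1$-PI rectifiable subset of positive measure.
\end{theorem}

\begin{proof}
Take $b_k=4$, $n_k=\lceil\log\log(k+2)\rceil$ and $\beta_k=2^{1/\sqrt{n_k}}$. The positive assertions follow from Lemma \ref{l:pathPI}. Suppose that a compact set $K$ of positive measure lies in a $1$-PI space $(Z,\nu)$ as in the conclusion of Lemma \ref{l:regular}. Constants may now depend on $K$ and $Z$. Choose $C_1\ge1$ such that $K\cap\cR(x,r)\subset B_Z(x,C_1r)$ for $x\in K$. Put $C_2=\lambda C_1$, where $\lambda$ is the dilation in the Poincar\'e inequality of $Z$.

We first find scales at which $K$ has no large holes in $Z$. Let $E_k$ be the set of $x\in K$ for which $B_Z(x,C_2r_k)$ contains a point at distance at least $a_k$ from $K$. Let
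\[
H_k=\{z\in Z:a_k/2\le\dist(z,K)\le2C_2r_k\}.
\]
By doubling there is $Q$ such that $M\one_{H_k}\ge c\,4^{-Qn_k}$ on $E_k$. Hence $4^{-Qn_k}\nu(E_k)\le C\nu(H_k)$. The sets $H_k$ lie in a bounded set and are disjoint for large $k$, whereas $\sum_k4^{-Qn_k}=\infty$. Therefore $\liminf\nu(E_k)=0$. By Fatou's lemma there is a $\mu$-density point $x\in K$ with $x\notin E_k$ for infinitely many $k$.

Take such a $k$ large, and put $n=n_k$ and $u=\hat f_n$. Let $\{z_i\}$ be a maximal subset of $K$ that is $a_k$-separated in $Z$. On $Z$ define
\[
\psi_i=(3-d(\cdot,z_i)/a_k)_+,\qquad U=\sum_iu(z_i)\psi_i\Big/\max\Big\{1,\sum_i\psi_i\Big\}.
\]
On $B=B_Z(x,C_2r_k)$ we have $\sum\psi_i\ge1$. So $\Lip U\le C$ on $B$, and $|U-u|\le Ca_k$ on $K\cap B$. Moreover, $\Lip U$ vanishes at $z\in B$ unless $z$ is within $4a_k$ of some $z_i$ whose $k$th coordinate is within distance $C$ of $L_n$. For these $i$, the balls $B_X(z_i,ca_k)$ are disjoint and have measure comparable to $\nu(B_Z(z_i,4a_k))$. They lie in the part of $\cR(x,Cr_k)$ where the $k$th coordinate is at bounded distance from $L_n$. By \eqref{e:Li},
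\[
\fint_B\Lip U\,d\nu\le C(2\beta_k)^{-n}.
\]
On the other hand, the parts of $\cR(x,r_k)$ over the first and last quarters of $G_k$ each meet $K$ in measure at least $\mu(\cR(x,r_k))/8$. The values of $U$ on these two subsets of $K$ differ by at least $(2^n-C)a_k\ge2^{-n-1}r_k$. So $\mo(U,B_Z(x,C_1r_k))\ge c\,2^{-n}r_k$. The $1$-Poincar\'e inequality now gives $2^{\sqrt{n_k}}=\beta_k^n\le C$, which is false for large $k$.
\end{proof}

\begin{theorem}\label{t:hidden}
For each $1<p_0<\infty$ there is a compact geodesic space that is $p$-PI for all $p>p_0$, whose tangents at all points are $1$-PI with uniform constants, and which has no $p_0$-PI rectifiable subset of positive measure.
\end{theorem}

\begin{proof}
Take $b_k=4k$, $n_k=k$ and $\beta_k=2^{p_0-1}$. By Lemma \ref{l:pathPI}, $X$ is $p$-PI for $p>p_0$.

Fix $x$ and $i$. For $k\ge i$, let $u=\hat f_i$ be the test function from $G_k$, and take $r=Cr_k$ so that $\cR(x,r_k)\subset B(x,r)$. By \eqref{e:lift}, $\mo(u,B(x,r))\ge c\,2^{-i}r$. For every $\lambda\ge1$ the $k$th factor of $\cR(x,\lambda r)$ is all of $G_k$. So by \eqref{e:lift} and \eqref{e:Li}, the mean of $\Lip u$ on $B(x,\lambda r)$ is at most $C2^{-ip_0}$, with $C$ independent of $\lambda$. Letting $k\to\infty$ gives $\zeta(x,C2^{-ip_0})\ge c\,2^{-i}$. Since $\zeta$ is nondecreasing in $t$, we get $\zeta(x,t)\ge c\,t^{1/p_0}$ for small $t$. By Theorem \ref{t:main}, every $p_0$-PI rectifiable set is null.

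Let $\mu_0$ be the measure on the same metric space obtained by taking every $\beta_k=1$. Then $(X,\mu_0)$ is $1$-PI. We claim that for each $N\ge1$, if $r$ is small enough and $r/N\le r'\le r$, then for all $y$
\begin{equation}\label{e:flat}
\frac{\mu(B(y,r'))}{\mu_0(B(y,r'))}\approx\frac{\mu(B(y,r))}{\mu_0(B(y,r))},
\end{equation}
with constants independent of $N$. By Lemma \ref{l:balls} we may compare $\cR(y,r')$ and $\cR(y,r)$ instead. Their factors agree if $r_k\le r'$. At most four factors with $a_k>r$ differ, and these change both measures by bounded ratios. When $r$ is small, at most one other $k$ remains, and it is large. The two corresponding intervals are nested, and their lengths have ratio at most $CN\le b_k$. Parts (2) and (3) of Lemma \ref{l:weights} now give \eqref{e:flat}.

Let $(Y,\nu)$ be a tangent of $(X,\mu)$. Along a subsequence the rescalings of $\mu_0$ also converge, to a measure $\nu_0$ for which $(Y,\nu_0)$ is $1$-PI. By \eqref{e:flat} and doubling, the ratios $\nu(B)/\nu_0(B)$ are uniformly comparable over all balls $B\subset Y$. A covering argument gives $\nu\approx\nu_0$, so $(Y,\nu)$ is $1$-PI.
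\end{proof}

\section{A geodesic differentiability space that is not PI rectifiable}\label{s:geodesic}

We first give a condition on the graphs that makes $X$ an LDS.

\begin{lemma}\label{l:LDS}
Suppose that for each $c>0$ there is $C(c)$ such that, for all $k$ and all 1-Lipschitz $f$ on $G_k$,
\begin{equation}\label{e:weak}
w_k(\{f^\#>c\})\le C(c)\int|\nabla f|^2\,dw_k.
\end{equation}
Then $X$ is an LDS, with charts given by the local coordinate $s$.
\end{lemma}

\begin{proof}
Let $u$ be 1-Lipschitz on $X$, and let $u_k$ be its average over the coordinates after the $k$th. Then $|u-u_k|\le Cr_{k+1}$. The functions $e_k=\partial_s(u_k-u_{k-1})$ are the martingale differences of $\partial_su$, so $\sum\|e_k\|_2^2\le1$. For $x=(s,\omega)$, define a 1-Lipschitz function on $G_k$ by
\[
f_{k,x}(v)=u_k(s,\omega_1,\dots,\omega_{k-1},v)/(2\chi a_k).
\]
Formula \eqref{e:edge} holds for $u_k$, and we may replace $\partial_su_k$ by $e_k$ in it, since $u_{k-1}$ does not depend on $v$. By the Cauchy-Schwarz inequality, Fubini's theorem and \eqref{e:weak},
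\[
\mu(\{x:f_{k,x}^\#(\omega_k)>c\})\le C\cdot C(c)\|e_k\|_2^2.
\]
By the Borel-Cantelli lemma, $f_{k,x}^\#(\omega_k)\to0$ for almost every $x$.

Fix such an $x$ that is also a Lebesgue point of $\partial_su$, with value $A$. Near $x$, put $\tilde u(s',\omega')=u(s',\omega')-A(s'-s)$. For small $r$, let $k$ be the first index with $a_k\le r$. Given $x'=(s',\omega')\in\cR(x,r)$, put $x''=(s,\omega_1,\dots,\omega_{k-1},\omega_k',\omega_{k+1}',\dots)$. Then
\[
|\tilde u(x'')-\tilde u(x)|\le Cr_{k+1}+4\chi r\,f_{k,x}^\#(\omega_k)=o(r).
\]
The points $x'$ and $x''$ are joined in $\cR(x,r)$ by at most five arcs in the $s$ direction, between which only the first $k-1$ coordinates change. These coordinates take boundedly many values, of comparable mass. So the mean of $|\tilde u(x')-\tilde u(x'')|$ over $x'$ is at most $Cr\fint_{\cR(x,r)}|\partial_su-A|=o(r)$. Thus $\fint_{B(x,r)}|\tilde u-\tilde u(x)|=o(r)$. As $\tilde u$ is Lipschitz and $\mu$ is doubling, this forces $\Lip\tilde u(x)=0$. The derivative is unique because $\Lip s=1$.
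\end{proof}

\subsection{The graphs}
Fix integers $m_0\ge5$ and $n\ge m_0+2$. Constants below are independent of both. Put $h=3^{-n}$ and $H=[0,3^{-m_0})$. We write points of $[0,1]^6\times H$ as $(z,y)$ and call $y$ the height. A triadic subcube of $[0,1]^6$ has \emph{generation} $m$ if its side is $3^{-m}$, and it is \emph{central} if it is the middle child of its parent. Define the \emph{level} of a cube by $\ell([0,1]^6)=m_0$ and, for a child $Q'$ of $Q$ of generation $m$,
\[
\ell(Q')=\begin{cases}\max\{\ell(Q),m\}&\text{if $Q'$ is central},\\ \ell(Q)+2&\text{otherwise}.\end{cases}
\]
In generation $m$ we have $m\le\ell\le m_0+2m$. Touching cubes of the same generation have levels differing by at most two, since neither has a central ancestor after the generation in which their ancestors separate.

A \emph{box of generation $m$} is a set $Q\times I$, where $Q$ has generation $m$ and $I\subset H$ is a half-open triadic interval of length $3^{-\ell(Q)}$. The boxes form nested partitions, and a child has at least $3^{-8}$ times the volume of its parent. The vertices of the graph $G(m_0,n)$ are the boxes of generation $n$, and $w$ is normalized volume. Distinct vertices $Q\times I$ and $Q'\times I'$ are joined in three cases.
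\begin{itemize}
\item[(H)] $Q$ and $Q'$ share a face, and $I\cap I'\ne\emptyset$.
\item[(V)] $Q=Q'$, and $I,I'$ are adjacent and lie in one triadic interval of length $3^{-\ell(Q^*)}$. Here $Q^*$ is the largest triadic cube concentric with $Q$.
\item[(F)] For some $1\le m\le n$, $Q=Q'$ lies in the layer $W_m=\{3^{-m}-h\le z_1\le3^{-m}\}$, and the ternary addresses of $I,I'$ differ only in the digits $m_0+2m-1$ and $m_0+2m$.
\end{itemize}
The edges (V) will form the shortcuts, and the edges (F) will force functions to pay for varying along them.

We give every edge length $h$ and write $g=|\nabla f|/h$. This rescaling does not affect \eqref{e:weak}. An edge (V) occurs only when $\ell(Q)=n$. So along edges (H) and (V), the midpoint of $I$ moves by at most $h$. A cube in $W_m$ is contained in no central cube, so it has level $m_0+2n$.

\begin{lemma}\label{l:boxes}
Let $0\le m\le n$. The vertices in a box of generation $m$ form a set of diameter at most $7\cdot3^{-m}$. A ball of radius $3^{-m}/100$ meets boundedly many boxes of generation $m$, all of comparable volume. Consequently the graphs are connected and uniformly doubling.
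\end{lemma}

\begin{proof}
From any vertex in $Q\times I$, edges (H) at a fixed height reach the center of $Q$ within distance $3\cdot3^{-m}$. The vertices of the box over that center are joined by edges (V) of total length at most $|I|\le3^{-m}$. This proves the first assertion.

Let $B$ be a ball of radius $3^{-m}/100$ centered over the cube $Q$ of generation $m$. We may assume that $h<3^{-m}/100$. Then $B$ lies over the cubes of generation $m$ that touch $Q$. Let $\ell_0\ge\ell(Q)-2$ be their least level, and consider the triadic intervals of length $3^{-\ell_0}$. Edges (H) in $B$ do not move between these intervals.

Suppose that some edge (V) in $B$ does, and that it lies over $Q_1$. Let $Q_2\supset Q_1$ have generation $m$. Then $\ell(Q_1^*)<\ell_0\le\ell(Q_2)$, so $Q_2$ is a concentric descendant of $Q_1^*$ and $\ell(Q_2)=m$. Thus $B$ lies over the central child of $Q_2$ and contains no edge (F). The midpoints of its intervals then differ by at most $3^{-m}/50$, so $B$ meets at most two boxes.

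Otherwise, only edges (F) over layers $W_{m'}$ with $m'\le m$ move between these intervals. The ball lies over at most one such layer, so it meets at most nine of the intervals. This proves the second assertion. Together, the two assertions show that a ball of radius comparable to $3^{-m}$ has volume comparable to that of the box of generation $m$ containing its center.
\end{proof}

For $q\in\N$, let $S_m=S_m(q)$ be the union of the cubes of generation $m$ with $\ell\le m+q$. Level minus generation is nonnegative. It increases by one at a noncentral step and decreases by at most one at a central step. So at least $(i-q)/2$ of the last $i$ steps leading to a cube of $S_m$ are central. Hence, for every cube $Q$ of generation $m-i$,
\begin{equation}\label{e:sparse}
|S_m\cap Q|\le2^i\,3^{-6(i-q)/2}|Q|=27^q(2/27)^i|Q|.
\end{equation}

\begin{lemma}\label{l:weak}
The graphs $G(m_0,n)$ satisfy \eqref{e:weak} uniformly.
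\end{lemma}

\begin{proof}
Regard $f$ and $g$ as functions on $[0,1]^6\times H$, and let $\|\cdot\|$ be the $L^2$ norm. Let $\nabla_z$ be the vector of difference quotients between adjacent cubes of generation $n$ at a fixed height, so that $|\nabla_zf|\le Cg$. Let $A_m$ average in $z$ over cubes of generation $m$. For $j\ge m_0$, let $E_j$ average in $y$ over triadic intervals of length $3^{-j}$. Put $D_j=E_j-E_{j-1}$ for $j>m_0$, and $D_j=0$ otherwise.

\emph{Step 1: a Carleson estimate.} By orthogonality, $\sum_j\|\nabla_zD_jf\|^2\le C\|g\|^2$. Let $j\in\{m_0+2m-1,m_0+2m\}$ with $1\le m\le n$; for all other $j$ we have $D_jf=0$. If $\bar f$ is the average of $f$ over the $j$th digit of $y$, then $D_jf=E_j(f-\bar f)$. The edges (F) give $|f-\bar f|\le hg$ on $W_m\times H$, so $\int_{W_m\times H}|D_jf|^2\le h^2\int_{W_m\times H}g^2$. Summing differences along lines in the $z_1$ direction, we get
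\[
\|D_jf\|^2\le2\|\nabla_zD_jf\|^2+2h\int_{W_m\times H}g^2.
\]
Therefore $\sum_j\|D_jf\|^2\le C\|g\|^2$ as well.

For $\phi=D_jf$, write
\[
\phi=(\phi-A_m\phi)+\sum_{i=0}^{m-1}(A_{m-i}-A_{m-i-1})\phi+A_0\phi.
\]
By the Poincar\'e inequality on cubes of the grid, the first term has norm at most $C3^{-m}\|\nabla_z\phi\|$, and the $i$th term of the sum has norm at most $C3^{i-m}\|\nabla_z\phi\|$. The latter is constant in $z$ on cubes of generation $m-i$. Since $9\cdot2/27<1$, \eqref{e:sparse} gives $\int_{S_m\times H}\phi^2\le C_q9^{-m}(\|\phi\|^2+\|\nabla_z\phi\|^2)$. Hence
\begin{equation}\label{e:carleson}
\sum_{m=0}^n9^m\sum_{m<j\le m+3q}\int_{S_m\times H}|D_jf|^2\le C_q\|g\|^2.
\end{equation}

\emph{Step 2: steep boxes.} Fix $\gamma>0$. Call a box $R=Q\times I$ of generation $m$ \emph{steep} if $\osc(f|_R)>\gamma3^{-m}$. We claim that the union of the steep boxes has volume at most $C(\gamma)\|g\|^2$.

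Write $\|\phi\|_R=3^m(\fint_R\phi^2)^{1/2}$. By Lemma \ref{l:boxes}, $f$ oscillates by at most $7\cdot3^{-m-i}$ on boxes of generation $\min\{m+i,n\}$. Applying this to the descendants that contain a maximum and a minimum of $f|_R$, we see that a steep box has $\|f-f_R\|_R\ge\kappa$, where $\kappa=\kappa(\gamma)>0$. Choose $q$ with $7\cdot3^{-q}\le\kappa/4$, and then $\epsilon>0$ small in terms of $q$ and $\kappa$. The boxes with $\fint_Rg^2>\epsilon^2$ cover a set of volume at most $\epsilon^{-2}\|g\|^2$. Let $R$ be any other steep box. The Poincar\'e inequality at each height gives $\|f-A_mf\|_R\le C\epsilon$.

Suppose that $\ell(Q)>m+q$. The concentric descendant $Q'$ of generation $\min\{m+q,n\}$ has the same level as $Q$, so $Q'\times I$ is a box. On it, $f$ is within $7\cdot3^{-m-q}$ of a constant $a$. On $R$, the function $A_mf$ depends only on $y$, so we may compute $\|A_mf-a\|_R$ by averaging over $Q'\times I$. This gives
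\[
\kappa\le\|f-a\|_R\le7\cdot3^{-q}+C27^q\epsilon,
\]
which is false for small $\epsilon$. Hence $Q\subset S_m$.

Put $\ell=\ell(Q)\in[m,m+q]$. On $R$ we have
\[
f-f_R=(f-E_{\ell+2q}f)+\sum_{\ell<j\le\ell+2q}D_jf+E_\ell(f-A_mf).
\]
A vertical triadic segment of length $3^{-\ell-2q}$ in $R$ lies in one box of generation $\min\{m+q,n\}$. So the first term has $\|\cdot\|_R$-norm at most $\kappa/4$. For small $\epsilon$, so does the last. By orthogonality,
\[
|R|\le4\kappa^{-2}\,9^m\sum_{m<j\le m+3q}\int_R|D_jf|^2.
\]
Summing over $R$ and using \eqref{e:carleson} proves the claim.

\emph{Step 3: conclusion.} Suppose that $|f(v)-f(v')|>cr$, where $r=d(v,v')\ge h$. Let $m\ge0$ be least with $3^{-m}\le r$. Then $m\le n$ and $r\le7\cdot3^{-m}$. By Lemma \ref{l:boxes}, a geodesic from $v$ to $v'$ meets at most $N$ boxes of generation $m$, where $N$ is absolute. Cut the geodesic at its successive last exits from these boxes. This bounds $|f(v)-f(v')|$ by the sum of at most $N$ oscillations on boxes and $N$ differences across edges.

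Put $\gamma=c/2N$. Either one of these boxes is steep, or $hg>\gamma r$ at some vertex of the geodesic. In the latter case $g>\gamma$ there and $r<h/\gamma$. Let $\Omega$ be the union of $\{g>\gamma\}$ and the steep boxes. In both cases $M\one_\Omega(v)$ is bounded below in terms of $c$. The weak type inequality and Step 2 now give \eqref{e:weak}.
\end{proof}

\subsection{Failure of the Poincar\'e inequality}

\begin{theorem}\label{t:geodesic}
There is a compact, geodesic, doubling LDS with no PI rectifiable subset of positive measure. In particular it is not an RNP-LDS, although all of its tangents are geodesic.
\end{theorem}

\begin{proof}
On $G(m_0,n)$, let $f=\min\{y,(z_1-1/3)_+\}$, evaluated at the center of each box. This function vanishes at both ends of every edge (F), so it is 1-Lipschitz. Fix a vertex $o$ over the center of $[0,1]^6$. On $B(o,1/12)$ and its neighbours, $f$ is the height. So $g\le\min\{1,3^{n+2-\ell(Q)}\}$ at each vertex $Q\times I$ of this ball. By \eqref{e:sparse}, for every $q$,
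\[
\int_{B(o,1/12)}g\,dw\le27^q(2/27)^n+3^{2-q}.
\]
By doubling, $w(B(o,3^{-m_0}))$ is bounded below independently of $n$. So for each $m_0$ we can fix $n$ such that the mean of $g$ is at most $1/m_0$ on every open or closed ball about $o$ with radius in $[3^{-m_0},1/12)$. Call the resulting graph $G(m_0)$.

The box of generation $m_0$ containing $o$ has the form $Q\times H$, and its diameter is at most $7\cdot3^{-m_0}$. The values of $f$ on its lower and upper thirds differ by at least $3^{-m_0-1}\ge3h$.

Form $X$ from a sequence $(G_k)$ in which every $G(m_0)$, rescaled to unit edge length, occurs infinitely often. By Lemmas \ref{l:balls}, \ref{l:LDS}, \ref{l:boxes} and \ref{l:weak}, $X$ is a compact, geodesic, doubling LDS. By independence, for almost every $x=(s,\omega)$ and every $m_0$, there are infinitely many $k$ with $G_k=G(m_0)$ and $\omega_k=o$.

For such $k$, let $u=\widehat{f/h}$ and $r=C_13^{-m_0}a_k/h$, where $C_1$ is a large absolute constant. Lemma \ref{l:balls} and \eqref{e:lift} give
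\[
\mo(u,B(x,r))\ge cr,\qquad\fint_{B(x,\lambda r)}\Lip u\,d\mu\le C/m_0\quad\text{if }1\le\lambda<3^{m_0}/(24C_1),
\]
with absolute constants $c$ and $C$. Given $\lambda$ and $t>0$, we choose $m_0$ large and then let $k\to\infty$. This shows that $\zeta(x,t)\ge c$ for all $t>0$ and almost every $x$. By Theorem \ref{t:main}, every PI rectifiable subset of $X$ is null.
\end{proof}

\end{document}
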